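\documentclass[10pt,a4paper,oneside]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Om}{\Omega_\alpha}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{The minimum distance of Schubert and Grassmann codes of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serre and S\o rensen determined the largest number of rational points on a hypersurface of degree $d$ in a projective space over $\Fq$. We study the same problem on Schubert varieties in Grassmannians. For $d<q$ we prove an analogue of Serre's inequality. It is attained on every Schubert variety when $d=2$ or $d=\sqrt q+1$, and for every $d<q$ on a class containing the Schubert divisors and the completely non-consecutive Schubert varieties. For arbitrary $d$ and $q$ we construct codewords by peeling a Young diagram, and show that their weight is the minimum distance up to a factor depending only on the number of rows. On Grassmannians, the minimum distance in order $d$ always lies between the weights of these codewords in orders $d+3$ and $d$. This yields a Schwartz--Zippel lemma for Grassmannians that is independent of the dimension.
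\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Fq$ denotes the field with $q$ elements. A linear code of length $n$ is a subspace of $\Fq^n$. The \emph{weight} of a codeword is the number of its nonzero entries, and the \emph{minimum distance} of the code is the least weight of a nonzero codeword. Evaluating all forms of degree $d$ at the rational points of a projective variety gives a code, called the code \emph{of order $d$} of that variety. Finding its minimum distance amounts to finding the largest number of rational points that a hypersurface of degree $d$ can cut out without containing all of them. For projective spaces these are the projective Reed--Muller codes. There the problem was solved by Serre \cite{Se} for $d\le q$, and by S\o rensen \cite{So} for all $d$ (see also \cite{GLu}).

Let $\Om$ be a Schubert subvariety, of dimension $\delta(\alpha)$, of the Grassmannian of $\ell$-dimensional subspaces of $\Fq^m$. We write $D_\alpha(d)$ for the minimum distance of its code of order $d$. The case $d=1$ is well understood. Nogin \cite{N} treated the Grassmannian. The formula $D_\alpha(1)=q^{\delta(\alpha)}$, conjectured by Ghorpade and Lachaud \cite{GL}, was proved by Xiang \cite{X} and again by Ghorpade and Singh \cite{GS}. The description of the minimum weight codewords conjectured in \cite{GS} was established for large $q$ by Datta, Dutta and Johnsen \cite{DDJ}, and then for all $q$ by Khaneja and Singh \cite{KS}.

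Much less is known for $d\ge2$. Can, Joshua and Ravindra \cite{CJR1,CJR2} introduced the higher order Grassmann codes and estimated their parameters. Outside projective spaces, the exact values we know of concern $d=2$ and those Schubert varieties that are quadrics \cite{E,EHRS}. In this paper we treat all orders. The results are as follows.
\begin{enumerate}
\item Suppose that the Young diagram of $\Om$ has $u$ corners, and let $i_c,j_c$ be the lengths of the two edges meeting at the $c$-th corner. For $d<q$ we prove (Theorem \ref{serre}) that
$$D_\alpha(d)\ \ge\ q^{\delta(\alpha)}\prod_{c=1}^u\ \prod_{k=1}^{\min(i_c,j_c)}\Bigl(1-\frac{d-1}{q^k}\Bigr).$$
Equality holds for every $\alpha$ if $d$ is $1$, $2$ or $\sqrt q+1$. It holds for every $d<q$ if $\min(i_c,j_c)=1$ for all $c$.
\item For all $q$, $d$ and $\alpha$ we construct a codeword of an explicit weight $W_\alpha(d)$, and prove (Theorem \ref{all}) that
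$$8^{-\ell}\,W_\alpha(d)\le D_\alpha(d)\le W_\alpha(d).$$
\item If $\Om$ is the Grassmannian, then for all $q,d,\ell,m$ we prove (Theorem \ref{shift}) that
$$W_\alpha(d+3)\le D_\alpha(d)\le W_\alpha(d).$$
In this case $W_\alpha(d)$ is the product of the minimum distances of the projective Reed--Muller codes on $\PP^{m-\ell}$ of orders $d,\ d-(q-1),\ \dots,\ d-(\ell-1)(q-1)$, where an order below $1$ counts as $1$.
\end{enumerate}
Beyond $d=q$, Grassmannians thus behave quite differently from projective spaces. If $d=s(q-1)+1$ and $\ell,m-\ell\ge s$, then $W_\alpha(d)=q^{\delta(\alpha)-s(s+1)/2}$. A projective space of the same dimension has minimum distance $q^{\delta(\alpha)-s}$.

Section 2 fixes notation and recalls the facts we need. Section 3 contains the constructions of codewords and the tools for the lower bounds. The three theorems are proved in Section 4.

\section{Preliminaries}

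The material of this section is standard. Vector spaces and subspaces are over $\Fq$ unless stated otherwise. A \emph{point} of a vector space is a one-dimensional subspace, and $[k]=(q^k-1)/(q-1)$ is the number of points in a space of dimension $k$.

\subsection{Schubert varieties and their diagrams}\label{sec:sch}
Let $V_1\subset\dots\subset V_m=V$ be a flag with $\dim V_k=k$. Let $G(\ell,V)$ be the set of $\ell$-dimensional subspaces of $V$, embedded in $\PP(\bigwedge^\ell V)$ by the Pl\"ucker coordinates $X_\gamma$. For $\alpha=(\alpha_1,\dots,\alpha_\ell)$ with $1\le\alpha_1<\dots<\alpha_\ell\le m$, put
$$\Om=\{L\in G(\ell,V):\dim(L\cap V_{\alpha_i})\ge i\ \text{ for all } i\}.$$
Equivalently, $L\in\Om$ if there is a chain $0=L_0\subset L_1\subset\dots\subset L_\ell=L$ with $\dim L_i=i$ and $L_i\subseteq V_{\alpha_i}$. We call such a chain \emph{adapted}. Replacing $V$ by $V_{\alpha_\ell}$, we always assume that $\alpha_\ell=m$.

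The numbers $b_i=\alpha_i-i$ are nondecreasing. They are the row lengths of the \emph{diagram}
$$\Lambda_\alpha=\{(i,j):1\le i\le\ell,\ 1\le j\le b_i\},$$
which has $\delta(\alpha)=\sum b_i$ cells. A \emph{corner} is a cell $(i,j)$ such that neither $(i-1,j)$ nor $(i,j+1)$ is a cell. Echelon forms identify the open cell $\{L\in\Om:X_\alpha(L)\ne0\}$ with the set of $\ell\times(m-\ell)$ matrices whose entries vanish outside $\Lambda_\alpha$. If we normalize $X_\alpha=1$, the Pl\"ucker coordinates become, up to sign, the minors of this matrix.

Let $\beta_1<\dots<\beta_u$ be the distinct positive row lengths, and put $\beta_0=0$. Let $i_c$ be the number of rows of length $\beta_c$, and set
$$j_c=\beta_c-\beta_{c-1},\qquad p_c=i_0+\dots+i_c,\qquad U_c=V_{p_c+\beta_c}.$$
Then $\dim U_c/U_{c-1}=i_c+j_c$, and $\Om$ is defined by the conditions $\dim(L\cap U_c)\ge p_c$ for $0\le c\le u-1$. It is a Grassmannian when $u=1$, and a single point when $u=0$.

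\subsection{Forms and their restrictions}\label{sec:res}
A \emph{form} on $\Om$ is a homogeneous polynomial $f$ over $\Fq$ in the Pl\"ucker coordinates. Its \emph{support} is $S(f)=\{L\in\Om:f(L)\ne0\}$, and $\wt(f)=|S(f)|$. We call $f$ \emph{nontrivial} if $S(f)\neq\emptyset$. A point of $V$ is \emph{missed} by $f$ if no member of $S(f)$ contains it. A hyperplane of $V$ is \emph{missed} if it contains no member of $S(f)$.

For subspaces $A\subseteq M$ of $V$, the set $\{L:A\subseteq L\subseteq M\}$ is a linearly embedded Grassmannian. A form of degree $d$ therefore restricts to a form of degree $d$ on it. We use the following instances.
\begin{enumerate}
\item[(R1)] Let $P$ be a point, and let $i$ be the least index with $P\subseteq V_{\alpha_i}$. Then $\{L/P:P\subseteq L\in\Om\}$ is the Schubert variety defined by the images in $V/P$ of the $V_{\alpha_k}$ with $k\ne i$. Its diagram is $\Lambda_\alpha$ with the $i$-th row deleted. In particular, if $P\not\subseteq U_{u-1}$, it has type $\check\alpha=(\alpha_1,\dots,\alpha_{\ell-1})$.
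\item[(R2)] Let $H$ be a hyperplane containing $U_{u-1}$. Then $\{L\in\Om:L\subseteq H\}$ is a Schubert variety. Its type, denoted by $\alpha'$, is obtained by shortening each of the $i_u$ longest rows by one cell.
\item[(R3)] Let $\dim M=\ell+1$ and $\dim A\le\ell-1$. The hyperplanes of $M$ containing $A$ form the projective space $\PP((M/A)^*)$. Those that also contain a given point $P\subseteq M$, with $P\not\subseteq A$, form a hyperplane of this projective space. This hyperplane determines $A+P$.
\end{enumerate}
Counting by means of (R1) goes back to \cite{N,X,GS}, and counting by means of (R2) is the method of \cite{DDJ}.

Serre's inequality \cite{Se} states that a nonzero form of degree $d\le q$ on $\PP^k$, $k\ge1$, has weight at least $(q+1-d)q^{k-1}$. In particular it is nontrivial. Hence a form of degree at most $q$ that vanishes at all rational points of a hyperplane is divisible by the equation of that hyperplane.

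\subsection{The Cartier operator}\label{sec:car}
Let $K$ be an algebraic closure of $\Fq$. Define a $K$-linear operator $\psi_x$ on $K[x_1,\dots,x_N]$ by
$$\psi_x\Bigl(\prod x_k^{n_k-1}\Bigr)=\begin{cases}\prod x_k^{n_k/q-1}&\text{if $q$ divides every $n_k$,}\\0&\text{otherwise,}\end{cases}\qquad(n_k\ge1).$$
Suppose that $x=x(z)$ is a birational change of variables, given by polynomials over the prime field, with Jacobian determinant $J$. Then
\begin{equation}\label{cartier}
\psi_x(g)\,J=\psi_z(gJ)\qquad\text{for all } g\in K[x]\subseteq K[z].
\end{equation}
For monomials $g$, this says that the iterated Cartier operator on differential forms of top degree does not depend on the coordinates \cite[Section 1.3]{BK}. The general case follows by linearity.

\section{Schubert varieties over finite fields: codewords of small weight, missed points, and a bound on moments}

Our problem can now be stated as follows.

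\begin{question}\label{Q}
For $d\ge1$, determine $D_\alpha(d)$, the least weight of a nontrivial form of degree $d$ on $\Om$.
\end{question}

The two quantities that enter the answer are the following.

\begin{definition}
For $1\le d\le q$, put
$$\theta(\nu)=\prod_{k=1}^{\nu}\Bigl(1-\frac{d-1}{q^k}\Bigr)\qquad\text{and}\qquad B_\alpha(d)=q^{\delta(\alpha)}\prod_{c=1}^u\theta(\min(i_c,j_c)).$$
\end{definition}

\begin{definition}\label{defW}
Remove all corners of $\Lambda_\alpha$, then all corners of what remains, and so on. The \emph{depth} of a cell is the step at which it is removed. Explicitly, the depth of $(i,j)$ is
$$h(i,j)=\max\{(i-k)+(b_k-j)+1:\ k\le i,\ b_k\ge j\}.$$
For $d\ge1$ write $d-1=s(q-1)+r$ with $0\le r\le q-2$, and put
$$W_\alpha(d)=\prod_{(i,j)\in\Lambda_\alpha}\varphi(h(i,j)),\qquad\text{where}\quad\varphi(h)=\begin{cases}1&\text{if } h\le s,\\ q-r&\text{if } h=s+1,\\ q&\text{if } h\ge s+2.\end{cases}$$
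\end{definition}

For the Grassmannian, put $b=m-\ell$. Then $h(i,j)=i+b-j$, and multiplying along the rows gives
\begin{equation}\label{WG}
W_\alpha(d)=\prod_{i=1}^{\ell}\rho\bigl(d-(i-1)(q-1)\bigr).
\end{equation}
Here $\rho(x)=q^b$ for $x\le1$, and $\rho(x)=1$ for $x>b(q-1)$. In between, $\rho$ is given by S\o rensen's formula: $\rho(x)=(q-r')q^{b-s'-1}$ if $x-1=s'(q-1)+r'$ with $0\le s'<b$ and $0\le r'\le q-2$.

\subsection{Codewords of small weight}
We begin with the construction that works in all orders.

\begin{proposition}\label{peel}
For all $q$, $d$ and $\alpha$, there is a form of degree $d$ on $\Om$ of weight $W_\alpha(d)$.
\end{proposition}

\begin{proof}
Let $(x_{ij})$ be a matrix in the open cell, and suppose that its entries of depth less than $h$ vanish. The cells of depth $h$ are the corners of the remaining diagram. Any set of them is the diagonal of a triangular submatrix, so the product of the corresponding entries is a minor. A monomial with all exponents at most $k$ is a product of at most $k$ squarefree monomials. Therefore, on such matrices, a polynomial in the entries of depth $h$ that has degree at most $k$ in \emph{each} of them agrees with a polynomial of degree at most $k$ in the minors.

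Fix a set $R\subset\Fq$ with $r$ elements. We obtain polynomials $F_1,\dots,F_{s+1}$ in the minors such that, whenever the entries of depth less than $h$ vanish,
$$F_h=\prod_{h(i,j)=h}(1-x_{ij}^{q-1})\quad(h\le s),\qquad F_h=\prod_{h(i,j)=h}\ \prod_{\xi\in R}(x_{ij}-\xi)\quad(h=s+1).$$
Their product has degree at most $s(q-1)+r=d-1$ in the minors. It is nonzero exactly when the entries of depth at most $s$ vanish and those of depth $s+1$ avoid $R$. There are $W_\alpha(d)$ such matrices. Homogenize the product to degree $d$ using $X_\alpha$. The resulting form is divisible by $X_\alpha$, so it vanishes outside the open cell.
\end{proof}

In small orders there can be lighter codewords.

\begin{proposition}\label{attain}
Let $d\le q$. Suppose that $d\in\{1,2,\sqrt q+1\}$, or that $\min(i_c,j_c)=1$ for $c=1,\dots,u$. Then there is a form of degree $d$ on $\Om$ of weight $B_\alpha(d)$.
\end{proposition}

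\begin{proof}
We first find a form of weight $q^{\nu^2}\theta(\nu)$ on $G(\nu,\Fq^{2\nu})$. If $\nu=1$, take a binary form with $d$ distinct rational zeros. If $d=1$, take a Pl\"ucker coordinate. If $d=2$, take the product of two complementary Pl\"ucker coordinates. Its weight is $|GL_\nu(\Fq)|$; this is the determinant codeword of \cite{BGH}.

Now let $d=\sqrt q+1$, and write $\bar x=x^{\sqrt q}$. If $L$ is the row space of $Y$, put $f(L)=\det\binom{Y}{\bar Y}$. By Laplace expansion, $f$ is a signed sum of the terms $X_\gamma X_{\gamma'}^{\sqrt q}$, with $\gamma'$ complementary to $\gamma$. So $f$ is a form of degree $d$. Write $Y=Y_0+\varepsilon Y_1$, where $\varepsilon\notin\FF_{\sqrt q}$ is fixed and $Y_0,Y_1$ have entries in $\FF_{\sqrt q}$. Then $f(L)\ne0$ if and only if $\binom{Y_0}{Y_1}$ is invertible. Thus
$$\wt(f)=\frac{|GL_{2\nu}(\FF_{\sqrt q})|}{|GL_\nu(\Fq)|}=q^{\nu^2}\prod_{k=1}^\nu\bigl(1-q^{1/2-k}\bigr)=q^{\nu^2}\theta(\nu).$$

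If $j>i$, pulling back along a surjection $\Fq^{i+j}\to\Fq^{2i}$ multiplies weights by $q^{i(j-i)}$. The case $j<i$ follows by duality. Hence, for each $c$, there is a form $g_c$ of degree $d$ on $G(i_c,U_c/U_{c-1})$ of weight $q^{i_cj_c}\theta(\min(i_c,j_c))$.

An adapted chain represents $L\in\Om$ by a block triangular matrix, whose $c$-th diagonal block has size $i_c\times(i_c+j_c)$. A product of maximal minors, one from each diagonal block, is a Pl\"ucker coordinate of $L$. So the product of the $g_c$, evaluated on the diagonal blocks, is a form $f$ of degree $d$ on $\Om$. It is nonzero at $L$ exactly when, for every $c$, the space $(L\cap U_c+U_{c-1})/U_{c-1}$ has dimension $i_c$ and lies in $S(g_c)$. Each tuple of such spaces arises from $\prod_cq^{i_c\beta_{c-1}}$ subspaces $L$. Since $\sum_c i_c(\beta_{c-1}+j_c)=\delta(\alpha)$, we get $\wt(f)=B_\alpha(d)$.
\end{proof}

\subsection{Missed points and hyperplanes}
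The next lemma is the source of the factors $1-(d-1)q^{-k}$.

\begin{lemma}\label{missed}
Let $d\le q$, and let $g$ be a nontrivial form of degree $d$ on $G(i,E)$, where $\dim E=i+\beta$ and $i,\beta\ge1$.
\begin{enumerate}
\item[(a)] If $g$ misses a hyperplane $H$, then it misses at most $(d-1)q^{\beta-1}$ points outside $H$.
\item[(b)] If $g$ misses a point $P$, then it misses at most $(d-1)q^{i-1}$ hyperplanes not containing $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is part (a) for the dual Grassmannian $G(\beta,E^*)$. To prove (a), take $L\in S(g)$. Let $a\in\bigwedge^{i-1}E$ represent $A=L\cap H$, and fix a vector $v\notin H$. Consider the polynomial $G(w)=g(a\wedge(v+w))$ on $H$, which is not the zero function. Its part of degree $d$ is $g(a\wedge w)$. This part vanishes at all rational $w$ because $H$ is missed, so it is zero. Thus $e=\deg G\le d-1<q$.

If $e=0$, no point outside $H$ is missed. Otherwise choose $w_0\in H$ at which the leading form of $G$ is nonzero. For every $w\in H$, the polynomial $\tau\mapsto G(w+\tau w_0)$ has degree $e$, so it does not vanish on all of $\Fq$. It is also nonconstant, whence $w_0\notin A$. Put $C=A+\langle w_0\rangle$. We have shown that $g$ restricts to a nonzero form on $\PP(M^*)$ for every $M\supset C$ of dimension $i+1$ with $M\not\subseteq H$. There are $q^{\beta-1}$ such spaces $M$, and they cover the points outside $H$.

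By (R3), the missed points of $M$ outside $H$ give pairwise nonproportional linear factors of the restricted form. None of these factors vanishes at $C$. The form itself vanishes at $C$, since $C\subseteq H$. So there are at most $d-1$ such factors.
\end{proof}

\subsection{A bound on moments}\label{sec:mom}
Let $b\ge1$ and $Q=q^b$. Fix a basis $\varepsilon_1,\dots,\varepsilon_b$ of $\FF_Q$ over $\Fq$. It identifies an $\ell\times b$ matrix over $\Fq$ with the tuple $y=(y_1,\dots,y_\ell)\in\FF_Q^\ell$ of its rows. For a function $f$ on these matrices and $v\in\ZZ_{\ge0}^\ell$, define the \emph{moment}
$$\mu(v)=\sum_{y\in\FF_Q^\ell}f(y)\,y_1^{v_1}\cdots y_\ell^{v_\ell},\qquad\text{where } 0^0=1.$$
The first lemma is a BCH bound in several variables. For $\ell=1$ it underlies the treatment of Reed--Muller codes in \cite{KLP}.

\begin{lemma}\label{bch}
If $f$ is not the zero function, then there is $v\in\{0,\dots,Q-1\}^\ell$ with $\mu(v)\ne0$ such that $f$ is nonzero on at least $\prod_k(v_k+1)$ matrices.
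\end{lemma}

\begin{proof}
Monomials span all functions on $\FF_Q^\ell$, so some moment is nonzero. Take the lexicographically least $v$ with $\mu(v)\ne0$. Since $y^Q=y$ on $\FF_Q$, each $v_k$ is at most $Q-1$. Consider the matrix $\bigl(\mu(w+v-w')\bigr)$, indexed by the vectors $w,w'$ lying componentwise between $0$ and $v$. In the lexicographic order it is triangular with diagonal entries $\mu(v)$, so it has rank $\prod(v_k+1)$. It is also a sum of matrices of rank at most one, one for each $y$ with $f(y)\ne0$.
\end{proof}

The next proposition is the key to the orders beyond $q$. Its proof expresses a moment as a trace, by the mod $p$ form of Dwork's trace formula \cite{Dw}, and then studies an eigenvector.

\begin{proposition}\label{moment}
Let $f$ be a polynomial of degree at most $e$ in the minors of an $\ell\times b$ matrix. Suppose that $\mu(v)\ne0$ for some $v\in\{0,\dots,Q-1\}^\ell$. Then, for every nonempty $I\subseteq\{1,\dots,\ell\}$ and every $t$ with $1\le t\le b$,
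\begin{equation}\label{star}
\sum_{k\in I}v_k\ \ge\ \bigl((|I|+t-1)(q-1)-e\bigr)\,\frac{[b]}{[t]}.
\end{equation}
\end{proposition}

\begin{proof}
Let $x=(x_{k,j})$ be a matrix of indeterminates, with $1\le k\le\ell$ and $j\in\ZZ/b\ZZ=\{0,\dots,b-1\}$. The matrix $(y_k^{q^j})$ is the original matrix times the invertible Moore matrix $(\varepsilon_i^{q^j})$. By the Cauchy--Binet formula, $f(y)$ is the value at $x_{k,j}=y_k^{q^j}$ of a polynomial $F\in K[x]$ of degree at most $e$ in the minors of $x$. Write $v_k=\sum_jv_{k,j}q^j$ in base $q$, and put $G=F\prod x_{k,j}^{v_{k,j}}$. Then $\mu(v)$ is the sum of the values of $G$ at the matrices $(y_k^{q^j})$. We proceed in three steps.

\smallskip
\noindent\textbf{Step 1: a trace.} Let $\sigma$ be the substitution $x_{k,j}\mapsto x_{k,j+1}$, and put $T(g)=\sigma(\psi_x(Gg))$. The operator $T$ preserves the space of polynomials of total degree at most $\deg G$. We claim that its trace on this space is $(-1)^\ell\mu(v)$.

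The sum of $y^n$ over $\FF_Q$ is $-1$ if $n$ is a positive multiple of $Q-1$, and is $0$ otherwise. So $(-1)^\ell\mu(v)$ is the sum of the coefficients in $G$ of the monomials $x^\gamma$ such that, for each $k$, the number $\sum_j\gamma_{k,j}q^j$ is a positive multiple of $Q-1$.

On the other hand, the diagonal entry of $T$ at $\prod x_{k,j}^{n_{k,j}-1}$ is the coefficient of $x^\gamma$ in $G$, where
$$\gamma_{k,j}=q\,n_{k,j+1}-n_{k,j}.$$
For given $\gamma$, these equations have the unique solution $n_{k,j}=(Q-1)^{-1}\sum_{i=0}^{b-1}\gamma_{k,j+i}q^i$. Shifting $j$ multiplies the last sum by a unit modulo $Q-1$. So the solution consists of positive integers exactly for the $\gamma$ described above. Moreover, $(q-1)\sum n_{k,j}=\sum\gamma_{k,j}$, so the corresponding monomial lies in our space whenever $x^\gamma$ occurs in $G$. This proves the claim.

Since $\mu(v)\ne0$, there is a nonzero $g\in K[x]$ such that $T(g)$ is a nonzero scalar multiple of $g$.

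\smallskip
\noindent\textbf{Step 2: degrees in a direction of rank one.} Put $\lambda=|I|+t-1$ and fix $k_0\in I$. For $j\in\ZZ/b\ZZ$, consider the block of $x$ with rows in $I$ and columns $j-t+1,\dots,j$. For $k\ne k_0$ and $i\ne j$ in this block, substitute
$$x_{k_0,j}=\tau,\qquad x_{k_0,i}=\tau\xi_i,\qquad x_{k,j}=\tau\eta_k,\qquad x_{k,i}=z_{k,i}+\tau\eta_k\xi_i,$$
and keep the variables outside the block. This change of variables is birational, with Jacobian $\pm\tau^{\lambda-1}$. For a nonzero polynomial, let $\deg_j\ge0$ denote its degree in $\tau$ after the substitution. By \eqref{cartier}, every $g'$ with $\psi_x(g')\ne0$ satisfies
\begin{equation}\label{drop}
q\bigl(\deg_j\psi_x(g')+\lambda\bigr)\le\deg_j g'+\lambda.
\end{equation}
After the substitution, $x$ is a matrix free of $\tau$ plus $\tau$ times a matrix of rank one. Hence every minor has $\deg_j\le1$. It follows that $\deg_jG\le e+\kappa_j$, where $\kappa_j$ is the sum of the digits $v_{k,i}$ over the block.

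\smallskip
\noindent\textbf{Step 3: summing around the cycle.} Put $\Delta_j=\deg_jg$ for the eigenvector $g$. Since $\sigma$ moves the $j$-th block to the $(j+1)$-st, we have $\Delta_{j+1}=\deg_j\psi_x(Gg)$. Applying \eqref{drop} to $Gg$ gives
$$q\Delta_{j+1}-\Delta_j\le\kappa_j-\bigl(\lambda(q-1)-e\bigr).$$
Multiply by $q^j$ and sum over $j=0,\dots,b-1$. The left side becomes $(Q-1)\Delta_0\ge0$. Column $i$ belongs to the blocks with indices $i,\dots,i+t-1$, reduced modulo $b$. So for $k\in I$ the digit $v_{k,i}$ receives a total coefficient of at most $q^i[t]$. We conclude that
$$0\le[t]\sum_{k\in I}v_k-\bigl(\lambda(q-1)-e\bigr)[b].\qedhere$$
\end{proof}

Part (a) of the next corollary is a Chevalley--Warning theorem, which can also be deduced from Fulton's trace formula \cite{F}. The passage to part (b) is the argument of \cite{So,GLu} for projective spaces.

\begin{corollary}\label{cw}
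Let $1\le\ell<m$.
\begin{enumerate}
\item[(a)] Every form $f$ of degree $(m-1)(q-1)$ satisfies $\sum_{L\in G(\ell,V)}f(L)=0$.
\item[(b)] A nontrivial form of degree $d\le(m-1)(q-1)$ on $G(\ell,V)$ has weight at least $(m-1)(q-1)-d+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The values $f(L)$ are well defined, because $q-1$ divides the degree. We may assume that $f$ is a monomial, divisible by some $X_\gamma$. Then $f$ vanishes outside the chart $X_\gamma=1$. On this chart it has degree $e<(m-1)(q-1)$ in the minors. Proposition \ref{moment}, with $v=0$, $|I|=\ell$ and $t=b=m-\ell$, shows that $\mu(0)=0$.

(b) Put $k=(m-1)(q-1)-d$, and suppose that $\wt(f)\le k+1$. Fix $L\in S(f)$. There is a product of $k$ linear forms that vanishes on $S(f)\setminus\{L\}$ but not at $L$. Multiplying $f$ by it contradicts (a).
\end{proof}

We deduce that a form of any degree leaves many points unmissed.

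\begin{lemma}\label{shadow}
Let $g$ be a nontrivial form of degree $d$ on $G(a,E)$, where $\dim E=a+b$ and $a,b\ge1$. With $\varphi$ as in Definition \ref{defW}, the number of points not missed by $g$ is at least
$$\frac{[a]}4\prod_{j=1}^b\varphi(a+b-j).$$
\end{lemma}

\begin{proof}
Fix $L\in S(g)$. If $s+2-a>b$, the product is $1$ and the points of $L$ suffice. Otherwise put $(t,n)=(s+2-a,\,q-r)$ if $a\le s+1$, and $(t,n)=(1,q)$ if $a\ge s+2$. In both cases the product equals $nq^{b-t}$, and $2\le n\le q$.

By Corollary \ref{cw}(b), each subspace $M\supset L$ of dimension $a+t$ contains $n$ distinct members of $S(g)$, the first of which we take to be $L$. The $(k+1)$-st of them has at least $[a]-k[a-1]\ge[a](1-k/q)$ points outside the earlier ones. So the number of unmissed points of $M$ outside $L$ is at least
$$[a](n-1)\Bigl(1-\frac n{2q}\Bigr)\ge\frac{[a]\,n}4.$$
A point outside $L$ lies in a fraction $[t]/[b]\le q^{t-b}$ of the spaces $M$. Averaging over $M$ gives the result.
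\end{proof}

\section{Main Theorems}

We begin with the analogue of Serre's inequality. As in Serre's proof, we separate the case where something is missed from the case where averaging suffices. The members of the support that meet $U_{u-1}$ in excess dimension need an additional argument.

\begin{theorem}\label{serre}
Let $1\le d<q$. If $\Om$ is a Grassmannian, we also allow $d=q$. Then
$$D_\alpha(d)\ \ge\ B_\alpha(d)=q^{\delta(\alpha)}\prod_{c=1}^u\ \prod_{k=1}^{\min(i_c,j_c)}\Bigl(1-\frac{d-1}{q^k}\Bigr).$$
Equality holds if $d\in\{1,2,\sqrt q+1\}$. It also holds if $\min(i_c,j_c)=1$ for all $c$, in which case $D_\alpha(d)=(q+1-d)^uq^{\delta(\alpha)-u}$.
\end{theorem}

\begin{proof}
The statements on equality follow from the inequality and Proposition \ref{attain}. We prove the inequality by induction on $\delta(\alpha)$, the case $\delta(\alpha)=0$ being trivial. We omit $d$ from the notation and write
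$$i=i_u,\quad j=j_u,\quad\beta=\beta_u,\quad p=p_{u-1},\quad U=U_{u-1}.$$
Thus $\ell=p+i$, $m=\ell+\beta$ and $\dim U=p+\beta-j$. From the definition,
\begin{equation}\label{row}
B_\alpha/B_{\check\alpha}=\begin{cases}q^\beta\bigl(1-(d-1)q^{-i}\bigr)&\text{if } i\le j,\\ q^\beta&\text{if } i>j.\end{cases}
\end{equation}
Provided that $j\ge2$ or $u=1$, we also have
\begin{equation}\label{col}
B_\alpha/B_{\alpha'}=\begin{cases}q^i\bigl(1-(d-1)q^{-j}\bigr)&\text{if } j\le i,\\ q^i&\text{if } j>i.\end{cases}
\end{equation}

Let $f$ be a nontrivial form of degree $d$, with support $S$. By (R1), (R2) and the induction hypothesis, an unmissed point outside $U$ lies in at least $B_{\check\alpha}$ members of $S$. Likewise, an unmissed hyperplane containing $U$ contains at least $B_{\alpha'}$ members of $S$.

Every $L\in\Om$ has at most $q^p[i]$ points outside $U$. The total number of points outside $U$ is $q^{p+\beta-j}[i+j]\ge q^{p+\beta}[i]+q^{p+\beta-1}$. Double counting and \eqref{row} therefore give the following.
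\begin{equation}\label{few}
\text{If at most $q^{p+\beta-1}$ points outside $U$ are missed, then } |S|\ge q^\beta B_{\check\alpha}\ge B_\alpha.
\end{equation}
We distinguish three cases.

\smallskip
\noindent\textbf{Case 1:} \emph{Some $L\in S$ has $\dim(L\cap U)>p$.} Then $u\ge2$, so $d<q$. Let $A=L_{p-1}$ in an adapted chain for $L$. Let $M\supset L$ have dimension $\ell+1$. Every hyperplane $L'$ of $M$ containing $A$ lies in $\Om$. Indeed, $A$ ensures the conditions with $c\le u-2$, while $\dim(L'\cap U)\ge\dim(M\cap U)-1\ge p$.

So $f$ restricts to a nonzero form on $\PP((M/A)^*)\subseteq\Om$, which has at most $d$ linear factors. By (R3), each missed point of $M$ gives such a factor, and each factor arises from at most $q^{p-1}$ points. There are $[\beta]$ choices of $M$. Hence at most $d[\beta]q^{p-1}<q^{p+\beta-1}$ points are missed, and \eqref{few} applies.

\smallskip
In the remaining cases $\dim(L\cap U)=p$ for all $L\in S$, so that $L+U$ has codimension $j$ in $V$.

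\smallskip
\noindent\textbf{Case 2:} \emph{Case 1 does not hold, and $j\ge2$ or $u=1$.} Suppose first that $i\le j$. There are $[i+j]$ hyperplanes containing $U$, and each $L\in S$ lies in $[j]$ of them. If none is missed, then $|S|\ge q^iB_{\alpha'}\ge B_\alpha$ by \eqref{col}.

So let $H\supseteq U$ be a missed hyperplane. Take $L\in S$ and put $A=L\cap U$. All $\ell$-dimensional subspaces containing $A$ lie in $\Om$. Thus $f$ restricts to a nontrivial form $g$ on $G(i,V/A)$, where $\dim V/A=i+\beta$, and $g$ misses $H/A$. By Lemma \ref{missed}(a), the form $f$ misses at most $(d-1)q^{p+\beta-1}$ of the $q^{m-1}$ points outside $H$. Each member of $S$ has $q^{\ell-1}$ points outside $H$. Hence
$$|S|\ge q^\beta\bigl(1-(d-1)q^{-i}\bigr)B_{\check\alpha}=B_\alpha.$$

Now suppose that $i>j$. By \eqref{few}, we may assume that some point $P\not\subseteq U$ is missed. With $A$ and $g$ as above, $g$ misses the image of $P$. There are $q^{i+j-1}$ hyperplanes containing $U$ but not $P$. By Lemma \ref{missed}(b), at most $(d-1)q^{i-1}$ of them are missed by $f$. Each member of $S$ lies in at most $q^{j-1}$ of these hyperplanes. Hence
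$$|S|\ge q^i\bigl(1-(d-1)q^{-j}\bigr)B_{\alpha'}=B_\alpha.$$

\smallskip
\noindent\textbf{Case 3:} \emph{Case 1 does not hold, $j=1$ and $u\ge2$.} In passing to $\alpha'$, the last block of rows now merges with the previous one. This removes a factor $\theta(1)$, and may introduce factors $1-(d-1)q^{-k}$ with distinct $k\ge2$. As $d<q$, the product of the new factors is at least $1-\frac{d-1}{q(q-1)}\ge\frac q{q+1}$. Therefore
\begin{equation}\label{merge}
B_\alpha\le\frac{q+1}q\,q^i\,\theta(1)\,B_{\alpha'}.
\end{equation}

Let $\Omega^-\subseteq G(p,U)$ be the Schubert variety of type $\alpha^-=(\alpha_1,\dots,\alpha_p)$. Identify the set of hyperplanes $H\supseteq U$ with $\PP^i=\PP(\bigwedge^i(V/U))$. Let $a$ be a Pl\"ucker vector of a member of $\Omega^-$, and let $\iota:V/U\to V$ be a linear section. Then
$$g_{a,\iota}(\omega)=f\bigl(a\wedge\iota(\omega)\bigr)$$
is a form of degree $d$ on $\PP^i$. No hyperplane in its support is missed by $f$.

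Suppose that two of these forms are linearly independent. By Serre's inequality, each of the $q+1$ members of their pencil has weight at least $q^i\theta(1)$. A point in the union of the supports lies in exactly $q$ of them. So at least $\frac{q+1}qq^i\theta(1)$ hyperplanes containing $U$ are unmissed. Each member of $S$ lies in exactly one hyperplane containing $U$, and \eqref{merge} gives $|S|\ge B_\alpha$.

Otherwise there is a nonzero form $g$ such that $g_{a,\iota}=f^-(a,\iota)\,g$ for all $a$ and $\iota$, with scalars $f^-(a,\iota)$. We claim that these scalars do not depend on $\iota$. Let $\phi\in(V/U)^*$ define a hyperplane in $S(g)$, and let $w\in U$. Replacing $\iota$ by $\iota+\phi\otimes w$ does not change $\iota$ on $\ker\phi$, so it does not change $f^-(a,\iota)$. These $\phi$ span $(V/U)^*$. If they did not, the product of $g$ with some nonzero linear form would be a trivial form of degree $d+1\le q$. Any two sections are thus connected by such replacements, and the claim follows.

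So $f^-$ is a nontrivial form of degree $d$ on $\Omega^-$. A subspace $L\in\Om$ with $\dim(L\cap U)=p$ lies in $S$ exactly when $L\cap U\in S(f^-)$ and $L+U\in S(g)$. Each pair $(L\cap U,L+U)$ arises from $q^{i(\beta-1)}$ subspaces $L$. By induction,
$$|S|=q^{i(\beta-1)}\wt(f^-)\wt(g)\ge q^{i\beta}\,\theta(1)\,B_{\alpha^-}=B_\alpha.\qedhere$$
\end{proof}

\begin{remark}
For $d=1$, Theorem \ref{serre} is the theorem of Xiang. The condition $\min(i_c,j_c)=1$ holds when $\alpha$ is completely non-consecutive, since then every $i_c$ with $c\ge1$ equals $1$. It also holds for the Schubert divisor in $G(\ell,V)$ with $2\le\ell\le m-2$, where the pairs $(i_c,j_c)$ are $(1,m-\ell-1)$ and $(\ell-1,1)$. For arbitrary $\alpha$ and $d<q$, the theorem and Proposition \ref{peel} give
$$\Bigl(1-\frac{d-1}{q(q-1)}\Bigr)^u\le\frac{D_\alpha(d)}{(q+1-d)^u\,q^{\delta(\alpha)-u}}\le1.$$
\end{remark}

We now remove the restriction on the order.

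\begin{theorem}\label{all}
For every prime power $q$, every $d\ge1$ and every $\alpha$,
$$8^{-\ell}\,W_\alpha(d)\le D_\alpha(d)\le W_\alpha(d).$$
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{peel}. For the lower bound we use induction on $\ell$, the case $\ell=0$ being trivial. The depths in the first $\ell-1$ rows do not depend on the last row. Hence $W_\alpha(d)=\omega\,W_{\check\alpha}(d)$, where $\omega=\prod_j\varphi(h(\ell,j))$.

Let $f$ be a nontrivial form of degree $d$, and fix $L\in S(f)$ with an adapted chain. We claim that at least $[\ell]\,\omega/8$ points are unmissed. If $\omega=1$, the points of $L$ suffice. Otherwise let $j_0$ be the largest index with $h(\ell,j_0)\ge s+1$. Choose $k$ with $b_k\ge j_0$ and $h(\ell,j_0)=a+b_k-j_0$, where $a=\ell-k+1$. Depths decrease strictly along a row, so
$$\omega=q^{j_0-1}\varphi(a+b_k-j_0)\le\prod_{j=1}^{b_k}\varphi(a+b_k-j).$$

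Choose subspaces $V_{\alpha_k}=M_k\subset\dots\subset M_\ell$ with $\dim M_i=i+b_k$ and $L_i\subseteq M_i\subseteq V_{\alpha_i}$. This can be done step by step, since $\dim(M_i+L_{i+1})\le i+1+b_k\le\alpha_{i+1}$. An $\ell$-dimensional space $L'$ with $L_{k-1}\subseteq L'\subseteq M_\ell$ has codimension $b_k$ in $M_\ell$. It therefore meets each $M_i$ in dimension at least $i$, and lies in $\Om$. So $f$ restricts to a nontrivial form on $G(a,M_\ell/L_{k-1})\subseteq\Om$. Each unmissed point of $M_\ell/L_{k-1}$ lifts to $q^{k-1}$ unmissed points of $V$. By Lemma \ref{shadow}, the number of unmissed points is at least
$$q^{k-1}[a]\,\omega/4\ \ge\ q^{\ell-1}\omega/4\ \ge\ [\ell]\,\omega/8.$$
This proves the claim.

A diagram obtained by deleting any one row of $\Lambda_\alpha$ contains $\Lambda_{\check\alpha}$. Enlarging a diagram does not decrease the depths, and so it does not decrease $W$. By (R1) and induction, every unmissed point lies in at least $8^{1-\ell}W_{\check\alpha}(d)$ members of $S(f)$. Each member contains $[\ell]$ points. Thus $\wt(f)\ge8^{-\ell}\omega\,W_{\check\alpha}(d)$.
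\end{proof}

For Grassmannians, the full strength of Proposition \ref{moment} replaces the factor $8^{-\ell}$ by a bounded change in the order.

\begin{theorem}\label{shift}
Let $1\le\ell<m$ and $\Om=G(\ell,V)$. For every prime power $q$ and every $d\ge1$,
$$W_\alpha(d+3)\le D_\alpha(d)\le W_\alpha(d).$$
\end{theorem}

\begin{proof}
Only the lower bound remains to be proved. Put $b=m-\ell$ and $Q=q^b$. Let $f$ be a nontrivial form of degree $d$, and choose a chart $X_\gamma=1$ that meets its support. On this chart, $f$ is a polynomial of degree at most $d$ in the minors of an $\ell\times b$ matrix. Take $v$ as in Lemma \ref{bch}, and renumber the rows so that $v_1\le\dots\le v_\ell$. Put $w_k=\rho\bigl(d+3-(k-1)(q-1)\bigr)$. By \eqref{WG}, it suffices to show that $\prod(v_k+1)\ge\prod w_k$.

We first show that
\begin{equation}\label{major}
\sum_{k\le i}(w_k-1)\le\sum_{k\le i}v_k\qquad\text{for } i=1,\dots,\ell.
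\end{equation}
Write $d=n(q-1)-\kappa$ with $1\le\kappa\le q-1$, and put $t_k=n+1-k$. Then $w_k=\rho\bigl(t_k(q-1)-\kappa+3\bigr)$. We always have $w_k\le Q$, and $w_k=1$ if $t_k>b$. Suppose that $1\le t_k\le b$. If $\kappa\ge2$, then $w_k=(\kappa-1)q^{b-t_k}$. If $\kappa=1$, then $w_k=(q-1)q^{b-t_k-1}$ for $t_k<b$, and $w_k=1$ for $t_k=b$. In each case,
\begin{equation}\label{wk}
w_k-1\le\kappa(q-1)q^{b-t_k-1}\qquad(1\le t_k\le b).
\end{equation}

If $t_i>b$, the left side of \eqref{major} is zero. If $1\le t_i\le b$, we sum \eqref{wk} and apply \eqref{star} with $I=\{1,\dots,i\}$, $t=t_i$ and $e=d$. Since $i+t_i-1=n$, we get
$$\sum_{k\le i}(w_k-1)\le\kappa\,q^{b-t_i}\le\kappa\,\frac{[b]}{[t_i]}\le\sum_{k\le i}v_k.$$
If $t_i\le0$, that is $i>n$, we apply \eqref{star} with $t=1$ instead:
$$\sum_{k\le i}(w_k-1)\le\kappa\,q^{b-1}+(i-n)(Q-1)\le\bigl(i(q-1)-d\bigr)[b]\le\sum_{k\le i}v_k.$$
This proves \eqref{major}.

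The numbers $1/(v_k+1)$ are positive and nonincreasing. Summation by parts and \eqref{major} now give
$$\sum_k\log\frac{w_k}{v_k+1}\le\sum_k\frac{w_k-1-v_k}{v_k+1}\le0.\qedhere$$
\end{proof}

In the notation of Definition \ref{defW}, Theorem \ref{shift} shows that for $q-r\ge4$,
$$\Bigl(1-\frac3{q-r}\Bigr)^{\min(\ell,\,s+1)}\le\frac{D_\alpha(d)}{W_\alpha(d)}\le1.$$
For fixed $\ell$, the product \eqref{WG} is therefore an asymptotic formula for the minimum distance as $q-r\to\infty$, uniformly in $m$ and $s$. We record two further consequences.

\begin{corollary}
Let $1\le\ell<m$ and $d\ge1$.
\begin{enumerate}
\item[(a)] Put $n=\lceil(d+2)/(q-1)\rceil$. A nontrivial form of degree $d$ is nonzero on a proportion greater than $\frac14q^{-n(n+1)/2}$ of $G(\ell,V)$, whatever $\ell$ and $m$ are. If $d=s(q-1)+1$ and $\ell,m-\ell\ge s$, then some nontrivial form is nonzero on a proportion less than $q^{-s(s+1)/2}$.
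\item[(b)] The Grassmann code of order $d$ is the whole ambient space if and only if $d>(m-1)(q-1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\delta=\ell(m-\ell)$. We have $q^\delta<|G(\ell,V)|<q^\delta\prod_{k\ge1}(1-q^{-k})^{-1}<4q^\delta$. The rectangle has at most $h$ cells of depth $h$, and exactly $h$ if $h\le\min(\ell,m-\ell)$. So $W_\alpha(d+3)\ge q^{\delta-n(n+1)/2}$, and (a) follows from Theorem \ref{shift}.

The group $GL(V)$ is transitive on $G(\ell,V)$. Hence the code is the whole space if and only if it contains a word of weight $1$. The largest depth is $m-1$, so (b) follows from Proposition \ref{peel} and Corollary \ref{cw}(b).
\end{proof}

We close with a remark on what is left of Question \ref{Q}.

\begin{remark}
In general, our results bound $D_\alpha(d)$ but do not give its exact value. The codewords of Proposition \ref{peel} are not always of minimum weight. When some $\min(i_c,j_c)$ is at least $2$, Proposition \ref{attain} gives lighter ones for $d=2$ and for $d=\sqrt q+1$. The second of these uses a subfield, which suggests that an exact formula for all orders would depend on the arithmetic of $q$. It seems reasonable to ask whether $D_\alpha(d)/W_\alpha(d)$ tends to $1$ as $q\to\infty$ with $\ell$ fixed, uniformly in $\alpha$ and $d$. We have proved this for all Schubert varieties when $d<q$, and for Grassmannians when $q-r\to\infty$.
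\end{remark}

\begin{thebibliography}{99}

\bibitem{BGH} P. Beelen, S. R. Ghorpade and T. H\o holdt, \emph{Affine Grassmann codes}, IEEE Trans. Inform. Theory 56 (2010), 3166--3176.

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem{CJR1} M. B. Can, R. Joshua and G. V. Ravindra, \emph{Higher Grassmann codes}, Finite Fields Appl. 76 (2021), 101905.

\bibitem{CJR2} M. B. Can, R. Joshua and G. V. Ravindra, \emph{Higher Grassmann codes II}, Finite Fields Appl. 89 (2023), 102211.

\bibitem{DDJ} M. Datta, T. Dutta and T. Johnsen, \emph{Towards the characterization of minimum weight codewords of Schubert codes}, arXiv:2603.14247.

\bibitem{Dw} B. Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. 82 (1960), 631--648.

\bibitem{E} F. A. B. Edoukou, \emph{Codes defined by forms of degree 2 on quadric and non-degenerate Hermitian varieties in $\PP^4(\Fq)$}, arXiv:math/0612229.

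\bibitem{EHRS} F. A. B. Edoukou, A. Hallez, F. Rodier and L. Storme, \emph{On the small weight codewords of the functional codes $C_2(Q)$, $Q$ a non-singular quadric}, arXiv:0901.4205.

\bibitem{F} W. Fulton, \emph{A fixed point formula for varieties over finite fields}, Math. Scand. 42 (1978), 189--196.

\bibitem{GL} S. R. Ghorpade and G. Lachaud, \emph{Higher weights of Grassmann codes}, in: Coding Theory, Cryptography and Related Areas (Guanajuato, 1998), Springer, 2000, 122--131.

\bibitem{GLu} S. R. Ghorpade and R. Ludhani, \emph{On the minimum distance, minimum weight codewords, and the dimension of projective Reed--Muller codes}, arXiv:2309.10196.

\bibitem{GS} S. R. Ghorpade and P. Singh, \emph{Minimum distance and the minimum weight codewords of Schubert codes}, Finite Fields Appl. 49 (2018), 1--28.

\bibitem{KLP} T. Kasami, S. Lin and W. W. Peterson, \emph{New generalizations of the Reed--Muller codes, Part I: Primitive codes}, IEEE Trans. Inform. Theory 14 (1968), 189--199.

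\bibitem{KS} M. Khaneja and P. Singh, \emph{Minimum Schubert codewords and second-minimum Grassmann codewords}, arXiv:2609.04916.

\bibitem{N} D. Yu. Nogin, \emph{Codes associated to Grassmannians}, in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, 1996, 145--154.

\bibitem{Se} J.-P. Serre, \emph{Lettre \`a M. Tsfasman}, Ast\'erisque 198--200 (1991), 351--353.

\bibitem{So} A. B. S\o rensen, \emph{Projective Reed--Muller codes}, IEEE Trans. Inform. Theory 37 (1991), 1567--1576.

\bibitem{X} X. Xiang, \emph{On the minimum distance conjecture for Schubert codes}, IEEE Trans. Inform. Theory 54 (2008), 486--488.

\end{thebibliography}
\end{document}
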